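\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmmain}{Theorem \ref{main}}

\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\M{\mathcal M}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\D{\mathcal D}

\begin{document}
\title{Estimates for the Maximal Partial Sum Operator on Dense Subsystems of General Orthonormal Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dense subsystems of orthonormal systems (ONS) on which no size condition is imposed. We prove that for every $\epsilon>0$, every ONS has a subsystem with indices $n_k\le k^{1+\epsilon}$ for which $\ln\ln(k)$ is a Weyl multiplier for almost everywhere convergence. Kashin conjectured that no multiplier is needed at this density. We do not settle his conjecture, but we reduce the Rademacher-Menshov multiplier $\ln^2(k)$ to a single iterated logarithm. We also show that every ONS of size $N$ has a subsystem of size $N^{1-\epsilon}$ whose maximal partial sum operator maps $L^2$ to $L^1$ with norm $O_\epsilon(\sqrt{\ln\ln(N)})$. The proofs combine random selection with martingale and entropy estimates.
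\end{abstract}

\section{Introduction}

Write $\T:=[0,1]$, and let $\{\phi_n\}$ be a finite or infinite orthonormal system (ONS) in $L^2(\T)$, listed in a fixed order. Given $f=\sum a_n\phi_n$ with square summable coefficients, we set
\[\M f(x):=\sup_{m}\Big|\sum_{n\le m}a_n\phi_n(x)\Big|.\]
A nondecreasing sequence $w(n)$ is called a \emph{Weyl multiplier} for the system if $\sum a_n\phi_n$ converges almost everywhere whenever $\sum|a_n|^2w(n)<\infty$. When $w\equiv1$ has this property, we speak of a \emph{convergence system}. For arbitrary systems one has the following classical result (see \cite{KS}), in which the order of the logarithm cannot be lowered.

\begin{theorem}[Rademacher-Menshov]\label{RM}
The sequence $\ln^2(n+1)$ is a Weyl multiplier for every ONS. For an ONS of size $N$ we have $\|\M f\|_{L^2}\le C\ln(N+1)\|f\|_{L^2}$, where $C$ is absolute.
\end{theorem}

Reordering the functions need not produce a convergence system, as M.~Lewko recently proved \cite{Lewko}. Discarding some of them always does: by a theorem of Marcinkiewicz and Menshov, every ONS contains a convergence subsystem $\{\phi_{n_k}\}$. Kashin \cite{Kashin} showed that the indices $n_k$ can be kept below a sequence which does not depend on the system. The best published bound of this kind that we know is exponential \cite{Karagulyan}.

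\begin{theorem}[Karagulyan]
Let $\lambda>1$. Every ONS contains a convergence subsystem $\{\phi_{n_k}\}$ with $n_k\le\lambda^k$ for all large $k$.
\end{theorem}

Kashin conjectured that one can achieve $n_k\le k^{1+\epsilon}$ for every $\epsilon>0$. In the other direction, Bareladze \cite{Bareladze} showed that no bound of order $o(k\ln(k))$ is possible.

Much more is known when the functions are not allowed to concentrate. If $\phi_1,\ldots,\phi_N$ are uniformly bounded and $p>2$, then Bourgain's $\Lambda(p)$ theorem \cite{Bourgain} provides about $N^{2/p}$ of them on whose span the $L^p$ and $L^2$ norms are comparable. The Christ-Kiselev theorem \cite{CK} then bounds $\M$ on this span by a constant. Kashin and Limonova \cite{KL} and Limonova \cite{Limonova} obtained maximal estimates on denser subsystems, assuming a bound in $L^\infty$ or in $L^p$ with $p>2$. A general ONS may have no $\Lambda(p)$ subsystems at all. For general systems and polynomially growing indices, we know of no published improvement on Theorem \ref{RM}. We prove:

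\begin{theorem}\label{main}
Let $\epsilon>0$. Every infinite ONS contains a subsystem $\{\phi_{n_k}\}$, with $n_1<n_2<\cdots$ and $n_k\le k^{1+\epsilon}$ for all $k$, such that $\sum_k a_k\phi_{n_k}$ converges almost everywhere whenever
\[\sum_{k=1}^\infty|a_k|^2\ln\ln(k+2)<\infty.\]
\end{theorem}

This falls short of Kashin's conjecture by the weight $\ln\ln(k)$. By Kronecker's lemma, it implies that the $k$-th partial sum of any square summable series in the subsystem is $o(\sqrt{\ln\ln(k)})$ almost everywhere. We will deduce Theorem \ref{main} from a statement about finite systems.

\begin{theorem}\label{finite}
Let $\epsilon>0$ and $N\ge3$, and let $\{\phi_n\}_{n=1}^N$ be an ONS. There is a set $S\subseteq\{1,\ldots,N\}$ with $|S|\ge N^{1-\epsilon}$ such that
\begin{equation}\label{local}
\int_E\M f\,dx\le C_\epsilon\sqrt{\ln\ln(N)}\,\Big(|E|+\frac1{\ln(N)}\Big)^{1/2}\|f\|_{L^2}
\end{equation}
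for every $f=\sum_{n\in S}a_n\phi_n$ and every measurable $E\subseteq\T$. In particular, $\|\M f\|_{L^1}\le 2C_\epsilon\sqrt{\ln\ln(N)}\,\|f\|_{L^2}$.
\end{theorem}

We choose $S$ in two steps. We first keep a large class of functions whose decreasing rearrangements have a common majorant, and then we take a random subset of this class. The worst coefficients depend on $S$, so they are random as well. We disclose samples of them, beginning with the largest. Since $S$ is sparse, few of the coefficients can be predicted before their turn, and this allows us to replace the series by a martingale. The index at which the series is cut off also depends on $S$. What can be gained from this freedom is limited by the information that the martingale reveals about the cutoff. The central observation, Lemma \ref{entropy}, is that these amounts of information telescope over the $O(\ln\ln(N))$ scales of the problem.

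Several ingredients come from earlier work. Random selection is used as in \cite{Bourgain}. Describing an extremal object by a small sample of it goes back to Maurey, and encoding arguments for random sets appear in \cite{Rao} and, for orthonormal systems, in \cite{BIK}. Dyadic decompositions adapted to the $\ell^2$ mass of the coefficients are used in \cite{CK} and \cite{LL}, and the latter also groups the coefficients by size. Lemma \ref{information} is a form of the selection bias inequality of Russo and Zou \cite{RZ}, which was combined with chaining in \cite{AAV}.

We have no example showing that the iterated logarithm is needed. The natural next step towards Kashin's conjecture is the following.

\begin{question}
Does Theorem \ref{finite} hold without the factor $\sqrt{\ln\ln(N)}$?
\end{question}

\section{Notation and General Remarks}

We fix $0<\epsilon<1$. The notation $A\ll B$ means $|A|\le CB$, where $C$ depends at most on $\epsilon$. We write $[N]:=\{1,\ldots,N\}$ and
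\[D:=\lceil\log_2N\rceil,\qquad \Lambda:=\ln\ln(N).\]
Thus $\ln(D)$ is comparable to $\Lambda$. We may assume that $N$ is large in terms of $\epsilon$, since otherwise Theorem \ref{finite} follows from Theorem \ref{RM}.

It is enough to treat real functions and real coefficients. Indeed, given a complex ONS, we can place $\sqrt2\,\mathrm{Re}\,\phi_n$ and $\sqrt2\,\mathrm{Im}\,\phi_n$ on two copies of $\T$, each of mass $1/2$. This produces a real ONS, and our conclusions pass from it to the original system. Complex coefficients are split into their real and imaginary parts.

For a random variable $Y$ with finitely many values and a $\sigma$-algebra $\F$, we let $H(Y|\F)$ denote the conditional entropy, defined with natural logarithms. We use its standard properties freely (see \cite{CT}). In particular,
\begin{equation}\label{mono}
H(Y'|\F')\le H(Y|\F)\quad\text{if $\F\subseteq\F'$ and $Y'$ is determined by $Y$ and $\F'$.}
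\end{equation}

\begin{lemma}\label{information}
Let $\F\subseteq\F'$, and let $Y$ take finitely many values. Suppose that for each value $y$ we have a bounded $\F'$-measurable variable $Z_y$ with $\E[e^{Z_y}|\F]\le1$. Then
\[\E[Z_Y]\le H(Y|\F)-H(Y|\F').\]
\end{lemma}

\begin{proof}
Let $p_y:=\P[Y=y|\F]$ and $p'_y:=\P[Y=y|\F']$. By Jensen's inequality,
\[\E\Big[Z_Y-\ln\frac{p'_Y}{p_Y}\Big]\le\ln\E\Big[\frac{p_Y}{p'_Y}e^{Z_Y}\Big]\le\ln\E\Big[\sum_yp_ye^{Z_y}\Big]\le0.\qedhere\]
\end{proof}

\begin{lemma}\label{sparse}
Let $\K$ be an $\F$-measurable random subset of $[N]$, and suppose that $Y\in\K\cup\{0\}$. Then for every $M\ge1$,
\[H(Y|\F)\le M^{-1}\,\E|\K|+\P[Y\ne0]\ln(M).\]
\end{lemma}

\begin{proof}
Put $w_0:=(1+|\K|/M)^{-1}$ and $w_y:=w_0/M$ for $y\in\K$. This is an $\F$-measurable probability vector, so $H(Y|\F)\le\E[\ln(1/w_Y)]$. Now use $\ln(1+z)\le z$.
\end{proof}

\section{Subsystems with a Common Profile}

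We start with a counting lemma.

\begin{lemma}\label{majorant}
Let $B,Q\ge1$ be integers. There is a family of at most $2^{7Q}$ positive sequences $(\beta_i)_{0\le i<BQ}$, each with $\sum\beta_i^2\le7B$, such that every sequence $(b_i)_{0\le i<BQ}$ with $\sum b_i^2\le6$ is dominated termwise by a member of the family.
\end{lemma}

\begin{proof}
Divide the indices into $Q$ blocks of length $B$. On the $l$-th block put $\beta_i:=(k_l/Q)^{1/2}$, where $k_l$ is the least integer exceeding $Q$ times the sum of $b_i^2$ over that block. The $k_l$ are positive integers with sum at most $7Q$, so there are at most $\binom{7Q}{Q}\le 2^{7Q}$ possibilities.
\end{proof}

For each $n$, choose sets $\T=E_0\supset E_1\supset\cdots$ with $|E_i|=4^{-i}$ such that $|\phi_n|$ is at least as large on $E_i$ as it is off $E_i$, up to null sets. We define the \emph{layers} of $\phi_n$ by
\[\phi_n^i:=\phi_n1_{E_i\setminus E_{i+1}}\quad(0\le i\le2D),\qquad\phi_n^\infty:=\phi_n1_{E_{2D+1}}.\]
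They have disjoint supports and sum to $\phi_n$. By Cauchy-Schwarz, $\|\phi_n^\infty\|_{L^1}\le2^{-2D}$.

\begin{lemma}\label{profile}
There are a set $\Gamma\subseteq[N]$ with $|\Gamma|\ge N^{1-\epsilon/3}$ and numbers $\beta_0,\ldots,\beta_{2D}$ with $\sum\beta_i^2\ll1$ such that, for all $n\in\Gamma$ and $0\le i\le2D$,
\[\|\phi_n^i\|_{L^\infty}\le2^i\beta_i,\qquad\|\phi_n^i\|_{L^2}\le\beta_i,\qquad\|\phi_n^i\|_{L^1}\le2^{-i}\beta_i.\]
\end{lemma}

\begin{proof}
Fix $n$ and let $b_i:=2^{-i}\|\phi_n^i\|_{L^\infty}$. We have $|\phi_n|\ge2^ib_i$ on $E_{i+1}\setminus E_{i+2}$, which has measure $\frac3{16}4^{-i}$. Hence $\sum b_i^2\le16/3$. Apply Lemma \ref{majorant} with $B:=\lceil50/\epsilon\rceil$ and $Q:=\lceil(2D+1)/B\rceil$. Since $2^{7Q}\le N^{\epsilon/3}$, one majorant serves at least $N^{1-\epsilon/3}$ values of $n$. This gives the $L^\infty$ bound. The other two follow because $\phi_n^i$ is supported on a set of measure at most $4^{-i}$.
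\end{proof}

Let $h\ge0$ be an integer such that $\eta:=4^{-h}\ge1/\ln(N)$. Note that $h\ll\Lambda$. By a \emph{cutoff} we mean a measurable function $m:\T\to\{0,\ldots,N\}$ with $|\{m\ne0\}|\le\eta$. We set
\[y_n(m):=\int_{\{m\ge n\}}\phi_n\,dx,\qquad K_\eta(S):=\eta^{-1/2}\sup_m\Big(\sum_{n\in S}y_n(m)^2\Big)^{1/2}.\]
Since $\sum_na_ny_n(m)=\int\sum_{n\le m(x)}a_n\phi_n(x)\,dx$, Cauchy-Schwarz and Theorem \ref{RM} give
\begin{equation}\label{apriori}
|y_n(m)|\le\eta^{1/2},\qquad\Big(\sum_{n=1}^Ny_n(m)^2\Big)^{1/2}\ll\eta^{1/2}\ln(N).
\end{equation}

Put $\delta:=N^{-\epsilon/3}$. Let $\P_\delta$ be the law of the random set $S$ which contains each element of $\Gamma$ independently with probability $\delta$.

\begin{proposition}\label{random}
There is a constant $C_\epsilon'$ such that $\P_\delta[K_\eta(S)>C_\epsilon'\Lambda^{1/2}]<1/N$ for each $\eta$ as above.
\end{proposition}

This implies Theorem \ref{finite}. By Chebyshev's inequality, $|S|\ge N^{1-\epsilon}$ with probability at least $1/2$. We can therefore fix such a set $S$ with $K_\eta(S)\ll\Lambda^{1/2}$ for all of the $O(\Lambda)$ values of $\eta$. Given $E$, take the smallest of these values with $|E|\le\eta$, so that $\eta\le4(|E|+1/\ln(N))$. At each point of $E$ choose a partial sum which attains $\M f$, and split $E$ in two according to its sign. This produces two cutoffs, and hence $\int_E\M f\le2\eta^{1/2}K_\eta(S)\|f\|_{L^2}$.

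The proof of Proposition \ref{random} occupies the next three sections.

\section{Passing to a Martingale}

Fix $\eta$, and suppose that $K_0\ge1$ satisfies $\P_\delta[K_\eta(S)>K_0]\ge1/N$. We must show that $K_0\ll\Lambda^{1/2}$.

For each $S$ with $K_\eta(S)>K_0$, choose a cutoff $m_S$ such that the numbers $y_n:=y_n(m_S)$ satisfy
\[\|y\|_S:=\Big(\sum_{n\in S}y_n^2\Big)^{1/2}\ge\tfrac12\eta^{1/2}K_\eta(S).\]
List $S$ in order of decreasing $|y_n|$. Let $A_0$ consist of the first element, $A_1$ of the next four, $A_2$ of the next sixteen, and so on. Then $|A_t|\le4^t$ and $S=A_0\cup\cdots\cup A_D$.

For $t\ge1$ we have $4^t\max_{A_t}y_n^2\le4\sum_{A_{t-1}}y_n^2$, where an empty maximum is zero. The numbers $2^t\max_{A_t}|y_n|/\|y\|_S$ thus have squares summing to at most $5$. By Lemma \ref{majorant} with $B=1$ and $Q=D+1$, they are dominated by one of $O(N^7)$ sequences $(\gamma_t)$ with $\sum\gamma_t^2\le7$. By (\ref{apriori}), $K_\eta(S)$ lies in one of $O(\Lambda)$ dyadic ranges. Hence there are a number $K\ge K_0$ and a family $\mathcal E$ of sets with $\P_\delta[\mathcal E]\ge N^{-9}$, on which $(\gamma_t)$ is constant and $K<K_\eta(S)\le2K$.

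From now on, $S$ has the law $\P_\delta$ conditioned on $\mathcal E$. For $n\in A_t$ we put $a_n:=\pm\gamma_t2^{-t}$, with the sign of $y_n$. Since $|a_n|\ge|y_n|/\|y\|_S$, we have
\begin{equation}\label{witness}
\sum_{n\in S}a_ny_n\ge\tfrac12\eta^{1/2}K,\qquad\|y\|_S\le2\eta^{1/2}K.
\end{equation}

Let $t_0$ be the least integer for which $\kappa:=4^{-t_0}\le10^{-5}\epsilon$. Let $x$, $u_n$, $\zeta_{t,n}$ and $\zeta'_{t,n}$ be uniform random points of $[0,1]$, independent of each other and of $S$. We disclose information about $S$ in \emph{stages} $t=t_0,\ldots,D$. Stage $t$ has two parts.
\begin{enumerate}
\item For $n=1,\ldots,N$ in turn, we announce $\omega_{t,n}$. This is the sign of $a_n$ if $n\in A_t$ and $\zeta_{t,n}\le\kappa$, and it is zero otherwise.
\item We then announce a \emph{preview}. It consists of all pairs $(n,t')$ such that $t'>t$, $n\in A_{t'}$ and $\zeta'_{t,n}\le q_{t,t'}:=\kappa4^{t-t'}/D$.
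\end{enumerate}
Let $\G_{t,n}$ be the $\sigma$-algebra generated by $x$, all the $u_j$, and everything announced before $\omega_{t,n}$. We define
\[\pi_{t,n}:=\P[n\in S\,|\,\G_{t,n}],\qquad\chi_{t,n}:=1_{\{\pi_{t,n}\le\delta^{1/2}\}}.\]
These depend only on the announcements. We first show that few elements of $S$ can be predicted.

\begin{lemma}\label{predictable}
For $t_0\le t\le D$ we have $\sum_n\P[n\in S,\ \chi_{t,n}=0]\le216\,\epsilon^{-1}\kappa4^t$.
\end{lemma}

\begin{proof}
Let $X$ be the record of stages $t_0,\ldots,t$. It is determined by the set of nonzero signs and previewed pairs, labeled by where they occurred. This is a subset of a fixed set with at most $N^2$ elements, and its expected size is at most $\sum_{s\le t}2\kappa4^s\le3\kappa4^t$. Specifying first its size and then its elements, we find that
\[H(X)\le\ln(N^2+1)+6\kappa4^t\ln(N).\]

Let $\mathrm{kl}(\pi)$ be the relative entropy of a coin of bias $\pi$ with respect to a coin of bias $\delta$. We use the convexity of $\mathrm{kl}$, and then the superadditivity of relative entropy with respect to the product measure $\P_\delta$. This gives
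\begin{align*}
\sum_{n\in\Gamma}\E[\mathrm{kl}(\pi_{t,n})]&\le\sum_{n\in\Gamma}\E\big[\mathrm{kl}(\P[n\in S|X])\big]\le\E\big[\mathrm{KL}(\mathrm{Law}(S|X)\,\|\,\P_\delta)\big]\\
&=I(S;X)+\ln\frac1{\P_\delta[\mathcal E]}\le H(X)+9\ln(N)\le18\kappa4^t\ln(N),
\end{align*}
where we used $\kappa4^t\ge1$. If $\pi>\delta^{1/2}$, then $\mathrm{kl}(\pi)\ge\pi\ln(\pi/\delta)-\pi\ge\frac{\epsilon}{12}\pi\ln(N)$. The lemma follows, since $\P[n\in S,\ \chi_{t,n}=0]=\E[\pi_{t,n}(1-\chi_{t,n})]$.
\end{proof}

We now define
\[\xi_{t,n}:=\kappa^{-1}\gamma_t2^{-t}\omega_{t,n}\chi_{t,n},\qquad d_{t,n}:=\xi_{t,n}-\E[\xi_{t,n}|\G_{t,n}].\]
Taken in the order of the announcements, the $d_{t,n}$ are martingale differences. They are independent of $x$ and vanish for $n\notin\Gamma$. Since $|A_t|\le4^t$,
\begin{equation}\label{moments}
\sum_n\E|d_{t,n}|\le2\gamma_t2^t,\qquad\sum_n\E[d_{t,n}^2]\le\kappa^{-1}\gamma_t^2.
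\end{equation}
We write $m$ for the random variable $m_S(x)$, so that $\P[m\ne0]\le\eta$.

\begin{lemma}\label{reduction}
We have
\[\eta^{1/2}K\ll\eta^{1/2}+\Big|\E\sum_{t\ge t_0}\sum_{n\le m}d_{t,n}\phi_n(x)\Big|.\]
\end{lemma}

\begin{proof}
By (\ref{apriori}), the sets $A_t$ with $t<t_0$ contribute $O(\eta^{1/2})$ to the first sum in (\ref{witness}). By Cauchy-Schwarz, (\ref{witness}) and Lemma \ref{predictable},
\[\E\sum_{t\ge t_0}\sum_{n\in A_t}(1-\chi_{t,n})a_ny_n\le2\eta^{1/2}K\Big(216\,\epsilon^{-1}\kappa\sum_t\gamma_t^2\Big)^{1/2}\le\tfrac14\eta^{1/2}K.\]
The variable $\zeta_{t,n}$ is independent of $S$ and $\G_{t,n}$, so $\E[\xi_{t,n}|S,\G_{t,n}]=a_n\chi_{t,n}1_{\{n\in A_t\}}$. Therefore
\[\E\sum_{t\ge t_0}\sum_n\xi_{t,n}y_n\ge\tfrac14\eta^{1/2}K-O(\eta^{1/2}).\]

Next, let $e_{t,n}:=\E[\xi_{t,n}|\G_{t,n}]$. Then $|e_{t,n}|\le\gamma_t2^{-t}\chi_{t,n}\P[n\in A_t|\G_{t,n}]$, and the conditional probability is at most $\delta^{1/2}$ when $\chi_{t,n}=1$. Hence $\sum_n\E[e_{t,n}^2]\le\gamma_t^2\delta^{1/2}$, and (\ref{apriori}) gives
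\[\E\sum_{t\ge t_0}\sum_ne_{t,n}y_n\ll\eta^{1/2}\delta^{1/4}D\ln(N)\ll\eta^{1/2}.\]
We may thus replace $\xi_{t,n}$ by $d_{t,n}$. Finally, $\E[d_{t,n}y_n]=\E[d_{t,n}\phi_n(x)1_{\{n\le m\}}]$, as we see by integrating first in $x$.
\end{proof}

It remains to show that the expectation in Lemma \ref{reduction} is $O((\eta\Lambda)^{1/2})$. Let $r:=\lceil5\log_2D\rceil$. In the terms belonging to stage $t$, we split $\phi_n$ into its \emph{high} layers ($i>t+h$, including $i=\infty$), its \emph{middle} layers ($t-r\le i\le t+h$) and its \emph{low} layers ($i<t-r$).

For the high layers we take absolute values. By (\ref{moments}), Lemma \ref{profile} and Cauchy-Schwarz, their contribution is
\[\ll\sum_t\gamma_t2^t\Big(2^{-2D}+\sum_{i>t+h}2^{-i}\beta_i\Big)\ll2^{-D}+2^{-h}\ll\eta^{1/2}.\]

For the middle layers we fix $t$ and observe that the partial sums in $n$ form a martingale. We apply Cauchy-Schwarz on the event $\{m\ne0\}$, followed by Doob's $L^2$ inequality and (\ref{moments}). Their contribution is
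\[\ll\eta^{1/2}\sum_t\gamma_t\Big(\sum_{t-r\le i\le t+h}\beta_i^2\Big)^{1/2}\ll\eta^{1/2}(r+h+1)^{1/2}\ll(\eta\Lambda)^{1/2}.\]
Only the low layers are left.

\section{A Dyadic Decomposition of the Low Layers}

For each stage $s$, put $\psi_n^s:=\phi_n^{s-r}$ and $\alpha_s:=\beta_{s-r}$, both being zero if $s<r$. As $r\ge t_0$, the low layers at stage $t$ are the functions $\psi_n^s$ with $t_0\le s<t$. For $n\in\Gamma$ we have $\|\psi_n^s\|_{L^2}\le\alpha_s$ and $|\psi_n^s|\ll2^sD^{-5}$.

We place the stages in $[0,1)$ according to their mass. Let $\sigma_s$, for $t_0\le s\le D$, be proportional to
\[\sum_{s'=t_0}^D2^{-|s-s'|}\big(\alpha_{s'}^2+\gamma_{s'}^2+D^{-1}\big)\]
and normalized so that $\sum\sigma_s=1$. Then $\alpha_s^2+\gamma_s^2+D^{-1}\ll\sigma_s$ and $\sigma_s\le2\sigma_{s-1}$. We set $\tau_s:=\sum_{s'<s}\sigma_{s'}$.

For a dyadic interval $T\subseteq[0,1)$, we let $p_T$ denote its left endpoint. Given $s<t$, let $g$ be the least nonnegative integer with $\lfloor2^g\tau_t\rfloor-\lfloor2^g\tau_s\rfloor\ge2$. This difference is then $2$ or $3$, and $g\ge2$. Let $T(s,t)$ be the left neighbor of the dyadic interval of length $2^{-g}$ which contains $\tau_t$. With $T=T(s,t)$ we have
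\begin{equation}\label{whitney}
p_T-2|T|\le\tau_s<p_T,\qquad p_T+|T|\le\tau_t<p_T+2|T|.
\end{equation}
In particular $4|T|>\sigma_s\gg1/D$. So all of the intervals $T(s,t)$ belong to the family $\D$ of dyadic subintervals of $[0,1)$ of length at least $2^{-G}$, for some $G$ with $2^G\ll D$. We note that
\[\sum_{T\in\D}|T|=G+1\ll\Lambda.\]

For $T\in\D$ and a set $J\subseteq[N]$, define
\[\psi_n^{T,t}:=\sum_{s<t,\ T(s,t)=T}\psi_n^s,\qquad F_T(J):=\sum_{t\ge t_0}\sum_{n\in J}d_{t,n}\psi_n^{T,t}(x).\]
Intervals of indices will always be intervals of integers. Our goal is now
\begin{equation}\label{goal}
\sum_{T\in\D}\E\big[F_T((0,m])\big]\ll(\eta\Lambda)^{1/2}.
\end{equation}

The variance of $F_T$ is controlled by the weights
\[v_T(n):=\gamma_t^24^{-t}\psi_n^{T,t}(x)^2\qquad(n\in A_t,\ t\ge t_0).\]
We let $v_T(n):=0$ for all other $n$, and $v_T(J):=\sum_{n\in J}v_T(n)$. If $T(s,t)=T$, then (\ref{whitney}) shows that $[\tau_s,\tau_{s+1})$ and $[\tau_{t-1},\tau_t)$ both lie in $[p_T-2|T|,p_T+2|T|)$. Thus the $\sigma_s$ which occur sum to at most $4|T|$, and the $\sigma_t$ sum to at most $8|T|$. Consequently
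\begin{equation}\label{mass}
\E[v_T([N])]\le\sum_{T(s,t)=T}\alpha_s^2\gamma_t^2\ll|T|^2.
\end{equation}

Let $\F(\tau)$ be the $\sigma$-algebra generated by $x$, the $u_n$, and the announcements of all stages $s$ with $\tau_s<\tau$. We write
\[\F_T^j:=\F(p_T+j|T|)\qquad(j=0,1,2).\]
By (\ref{whitney}), all terms of $F_T$ are disclosed after $\F_T^1$ and are known at $\F_T^2$. We will use the previews to choose cut points for $F_T$ which are already known at $\F_T^0$.

Let $L:=\lceil6\log_2D\rceil$ and
\[\rho_\ell(T):=2^{-\ell}\Lambda|T|^2/\eta\qquad(0\le\ell\le L),\]
so that $\rho_\ell(T)\gg D^{-8}$. If $T$ is not of the form $T(s,t)$, then $F_T$ and $v_T$ vanish, and we put $\K_T^\ell:=\emptyset$. Otherwise let $s_T$ be the last stage with $\tau_{s_T}<p_T$. Since the layers have disjoint supports,
\begin{equation}\label{atom}
v_T(n)\ll4^{s_T-t}D^{-10}\qquad(n\in A_t),
\end{equation}
and $v_T(n)=0$ unless $t>s_T$. In particular $v_T(n)\le\rho_\ell(T)q_{s_T,t}$ for $t>s_T$. We define $\K_T^\ell$ to be the set of $n$ such that a pair $(n,t)$ is previewed at stage $s_T$ and
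\[u_n<\frac{v_T(n)}{\rho_\ell(T)\,q_{s_T,t}}.\]
The sets $\K_T^\ell$ are $\F_T^0$-measurable and increase with $\ell$. Conditionally on $S$ and $x$, the events $n\in\K_T^\ell$ are independent in $n$ and have probabilities $v_T(n)/\rho_\ell(T)$. By (\ref{mass}),
\begin{equation}\label{count}
\E|\K_T^\ell|\ll2^\ell\eta/\Lambda.
\end{equation}

\begin{lemma}\label{gaps}
Let $g_T^\ell$ be the maximum of $v_T(J)$ over all intervals $J\subseteq[N]$ disjoint from $\K_T^\ell$. Then for any event $\mathcal B$,
\[\E[1_{\mathcal B}\,g_T^\ell]\ll|T|^2\big(2^{-\ell}\Lambda\,\P[\mathcal B]/\eta\big)^{1/2}.\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_\ell(T)$. Expanding the square, we have
\[(g_T^\ell)^2\le2\sum_nv_T(n)\sum_{n'\le n}v_T(n')1_{\{[n',n]\cap\K_T^\ell=\emptyset\}}.\]
Given $S$ and $x$, the expectation of the inner sum is at most
\[\rho\sum_{n'\le n}\frac{v_T(n')}{\rho}\prod_{n'<j\le n}\Big(1-\frac{v_T(j)}\rho\Big)\le\rho.\]
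So $\E[(g_T^\ell)^2]\ll\rho|T|^2$ by (\ref{mass}), and we conclude by Cauchy-Schwarz.
\end{proof}

The next lemma bounds the effect of evaluating $F_T$ on an interval which is chosen with hindsight.

\begin{lemma}\label{basic}
For each $T\in\D$, let $X_T$ be a random variable with values in $\{0,\ldots,N\}$, and let $J_T(0),\ldots,J_T(N)$ be $\F_T^1$-measurable subintervals of $[N]$, possibly empty. Suppose that $0<W\le D^4V$ and
\[\sum_{T}|T|^{-1}\,\E\big[v_T(J_T(X_T))\big]\ll V,\qquad\sum_T|T|\big(H(X_T|\F_T^1)-H(X_T|\F_T^2)\big)\ll W.\]
Then $\sum_T\E[F_T(J_T(X_T))]\ll(VW)^{1/2}$.
\end{lemma}

\begin{proof}
Fix $T$ and $y$, and let $\theta:=\pm(W/V)^{1/2}/|T|$, so that $\theta\ll D^3$. Put
\[z_{t,n}:=\theta\,\xi_{t,n}\psi_n^{T,t}(x)1_{\{n\in J_T(y)\}}.\]
If $z_{t,n}\ne0$, then $n\in A_t$ and $z_{t,n}^2\le\kappa^{-2}\theta^2v_T(n)$. In particular $|z_{t,n}|\le1/2$ by (\ref{atom}). Since $e^{z-z^2}\le1+z$ for $|z|\le1/2$, we obtain
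\[\E\big[\exp(z_{t,n}-z_{t,n}^2)\,\big|\,\G_{t,n}\big]\le\exp\big(\E[z_{t,n}|\G_{t,n}]\big).\]
Conditioning successively, we see that $Z_y:=\theta F_T(J_T(y))-\sum_{t,n}z_{t,n}^2$ satisfies $\E[e^{Z_y}|\F_T^1]\le1$. It is also $\F_T^2$-measurable. Lemma \ref{information} now gives
\[\theta\,\E[F_T(J_T(X_T))]\le\kappa^{-2}\theta^2\,\E[v_T(J_T(X_T))]+H(X_T|\F_T^1)-H(X_T|\F_T^2).\]
Divide by $|\theta|$ and sum over $T$, using each of the two signs in turn.
\end{proof}

\section{Entropy Estimates}

In this section we prove (\ref{goal}). For $0\le y\le N$, let $c_T^\ell(y)$ be the largest element of $\K_T^\ell\cup\{0\}$ which does not exceed $y$. Put $c_T^{-1}(y):=0$ and $c_T^{L+1}(y):=y$, and define
\[I_T^\ell(y):=\big(c_T^{\ell-1}(y),\,c_T^\ell(y)\big]\qquad(0\le\ell\le L+1).\]
These intervals partition $(0,y]$. For $\ell\ge1$ the interval $I_T^\ell(y)$ is disjoint from $\K_T^{\ell-1}$, so $v_T(I_T^\ell(y))\le g_T^{\ell-1}$. The left side of (\ref{goal}) equals $\sum_{\ell=0}^{L+1}Q_\ell$, where
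\[Q_\ell:=\sum_{T\in\D}\E\big[F_T(I_T^\ell(m))\big].\]

Fix $0\le\ell\le L$ for the moment. Let $Y_T$ be the largest element of $\{0\}\cup\bigcup_{B\supseteq T}\K_B^\ell$ which does not exceed $m$, where $B$ runs over $\D$. We record three properties. First, $I_T^\ell(m)=I_T^\ell(Y_T)$. Second, $Y_{[0,1)}=0$. Third, if $T\subseteq B$, then $Y_B$ is determined by $Y_T$ and $\F_B^0$. We write
\[H_T^j:=H(Y_T|\F_T^j),\]
and we let $\hat T$ denote the dyadic parent of $T$. By (\ref{mono}), $H_T^0\ge H_T^1\ge H_T^2$ and $H_T^1\ge H_{\hat T}^1$.

\begin{lemma}\label{entropy}
We have
\begin{align}
\max_TH_T^1&\ll(\ell+1)\eta,\label{e1}\\
\sum_T|T|\,(H_T^1-H_T^2)&\ll(\ell+1)\eta,\label{e2}\\
\sum_T|T|\,(H_T^0-H_T^1)&\ll2^\ell\eta.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Each $T$ lies in $O(\Lambda)$ intervals $B\in\D$, so $\bigcup_{B\supseteq T}\K_B^\ell$ has expected size $O(2^\ell\eta)$ by (\ref{count}). Also $\P[Y_T\ne0]\le\eta$. Thus (\ref{e1}) follows from Lemma \ref{sparse} with $M=2^\ell$.

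We turn to (\ref{e2}). If $T$ has right endpoint $1$, then $H_T^1=H_T^2$. Otherwise let $T^*$ be the smallest dyadic interval containing $T$ and its right neighbor of the same length. Then $\F_T^2\subseteq\F_{T^*}^1$, so $H_T^2\ge H_{T^*}^1$ by (\ref{mono}). Hence
\[H_T^1-H_T^2\le\sum_{T\subseteq B\subsetneq T^*}(H_B^1-H_{\hat B}^1).\]
Every $B$ in this sum has the same right endpoint as $T$. For a given $B$, the dyadic intervals $T\subseteq B$ with this property have total length at most $2|B|$. The left side of (\ref{e2}) is therefore at most
\[2\sum_{B\ne[0,1)}|B|\,(H_B^1-H_{\hat B}^1)=2\sum_{|B|=2^{-G}}|B|\,H_B^1\le2\max_BH_B^1.\]

For (\ref{e3}), put $R_T:=H_T^0-H_T^1$, and note that $R_{[0,1)}=0$. For any other $T$ we have $Y_T=\max(Y_{\hat T},c_T^\ell(m))$. Lemma \ref{sparse} with $M=1$ then gives $H_T^0\le H(Y_{\hat T}|\F_T^0)+\E|\K_T^\ell|$. Also $H_T^1\ge H(Y_{\hat T}|\F_T^1)$. If $T$ and $T'$ are the left and right halves of $B$, then $\F_T^0=\F_B^0$, $\F_T^1=\F_{T'}^0$ and $\F_{T'}^1=\F_B^1$, so
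\[R_T+R_{T'}\le R_B+\E|\K_T^\ell|+\E|\K_{T'}^\ell|.\]
Multiplying by $|B|/2$ and summing over $B$, we obtain
\[\sum_T|T|R_T\le\frac12\sum_T|T|R_T+\sum_T|T|\,\E|\K_T^\ell|.\]
The last sum is $O(2^\ell\eta)$ by (\ref{count}).
\end{proof}

The first and last of the $Q_\ell$ can now be estimated directly. For $Q_0$ we apply Lemma \ref{basic} with $X_T=Y_T$. By (\ref{mass}) and (\ref{e2}) we may take $V=\Lambda$ and $W=\eta$, so
\[Q_0\ll(\eta\Lambda)^{1/2}.\]
For $Q_{L+1}$ we take $X_T=m$, whose entropy is at most $\ln(N+1)$. The interval $I_T^{L+1}(m)$ is empty when $m=0$, so Lemma \ref{gaps} with $\mathcal B=\{m\ne0\}$ allows $V=\Lambda^{3/2}D^{-3}$. We may take $W=\Lambda D$. Since $\eta\ge1/\ln(N)$, this gives
\[Q_{L+1}\ll\Lambda^{5/4}D^{-1}\ll(\eta\Lambda)^{1/2}.\]

Now let $1\le\ell\le L$. Here we need a bound which is summable in $\ell$. We obtain it by guessing $Y_T$ from the value of $Y$ at a distant ancestor of $T$.

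Let $A=A(T)$ be the dyadic interval containing $T$ which has length $\min(4^\ell|T|,1)$. Let $\tilde Y_T$ be the most likely value of $Y_T$ given $Y_A$ and $\F_T^1$, with ties broken by taking the smallest value. Put $\mathcal B_T:=\{\tilde Y_T\ne Y_T\}$. We decompose
\begin{equation}\label{guess}
F_T(I_T^\ell(Y_T))=F_T(I_T^\ell(\tilde Y_T))+1_{\mathcal B_T}F_T(I_T^\ell(Y_T))-1_{\mathcal B_T}F_T(I_T^\ell(\tilde Y_T)).
\end{equation}

The interval in the first term on the right is determined by $Y_A$ and $\F_T^1$, so we apply Lemma \ref{basic} with $X_T=Y_A$. By (\ref{mass}) we may take $V=\Lambda$. If $A=[0,1)$, then $Y_A=0$ and its entropies vanish. For any other $A$, the intervals $T$ with $A(T)=A$ are consecutive and have length $4^{-\ell}|A|$. The following sum therefore telescopes:
\[\sum_{A(T)=A}\big(H(Y_A|\F_T^1)-H(Y_A|\F_T^2)\big)\le H_A^0-H_A^2.\]
By (\ref{e2}) and (\ref{e3}) we may take $W=4^{-\ell}\cdot2^\ell\eta$. So the first term in (\ref{guess}) contributes $O(2^{-\ell/2}(\eta\Lambda)^{1/2})$ to $Q_\ell$.

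To treat the other two terms, we show that the guess is rarely wrong. A probability vector $(p_y)$ has entropy at least $-\ln\max p_y\ge1-\max p_y$. Since $Y_A$ is determined by $Y_T$ and $\F_T^1$, the chain rule gives
\[\P[\mathcal B_T]\le H(Y_T|Y_A,\F_T^1)=H_T^1-H(Y_A|\F_T^1)\le H_T^1-H_A^1.\]
Put $\bar H_g:=\sum_{|T|=2^{-g}}|T|H_T^1$ for $0\le g\le G$, and $\bar H_g:=0$ for $g<0$. By (\ref{e1}),
\begin{equation}\label{wrong}
\sum_T|T|\,\P[\mathcal B_T]\le\sum_{g=0}^G(\bar H_g-\bar H_{g-2\ell})\le2\ell\max_TH_T^1\ll\ell^2\eta.
\end{equation}

Each of the last two terms in (\ref{guess}) is, up to sign, the value of $F_T$ on an interval determined by $Y_T$ and $\F_T^1$. This interval is empty off $\mathcal B_T$, and its $v_T$-weight is at most $g_T^{\ell-1}$. By Lemma \ref{gaps}, Cauchy-Schwarz and (\ref{wrong}),
\[\sum_T|T|^{-1}\,\E[1_{\mathcal B_T}\,g_T^{\ell-1}]\ll\big(2^{-\ell}\Lambda/\eta\big)^{1/2}\sum_T|T|\,\P[\mathcal B_T]^{1/2}\ll\ell\,2^{-\ell/2}\Lambda.\]
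We apply Lemma \ref{basic} with $X_T=Y_T$, $V=\ell2^{-\ell/2}\Lambda$ and $W=\ell\eta$. This choice of $W$ is permitted by (\ref{e2}), and $W/V\le2^{L/2}\le D^4$. These two terms therefore contribute $O(\ell2^{-\ell/4}(\eta\Lambda)^{1/2})$.

We have shown that $Q_\ell\ll\ell2^{-\ell/4}(\eta\Lambda)^{1/2}$ for $1\le\ell\le L$. Summing over $\ell$ proves (\ref{goal}). Together with the bounds for the high and middle layers, Lemma \ref{reduction} now gives $K_0\le K\ll\Lambda^{1/2}$. This proves Proposition \ref{random}, and with it Theorem \ref{finite}.

\section{Almost Everywhere Convergence}

It remains to pass to infinite systems.

\begin{thmmain}
Every infinite ONS contains a subsystem $\{\phi_{n_k}\}$ with $n_k\le k^{1+\epsilon}$ for which $\ln\ln(k+2)$ is a Weyl multiplier.
\end{thmmain}

\begin{proof}
Let $N_j:=\lfloor\exp((1+\epsilon/4)^j)\rfloor$ and $\Delta_j:=(N_{j-1},N_j]$. For large $j$ we have $|\Delta_j|\ge N_j/2$. Let $S_j\subseteq\Delta_j$ be the set given by Theorem \ref{finite} for $\{\phi_n\}_{n\in\Delta_j}$, with $\epsilon/4$ in place of $\epsilon$. Since $(1+\epsilon/4)/(1-\epsilon/4)<1+\epsilon$, there is a $j_0$ such that $N_{j+1}\le|S_j|^{1+\epsilon}$ for all $j\ge j_0$.

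Let $n_1<n_2<\cdots$ enumerate $[N_{j_0}]\cup\bigcup_{j>j_0}S_j$. If $n_k\le N_{j_0}$, then $n_k=k$. If $n_k\in S_{j+1}$ with $j\ge j_0$, then $k>|S_j|$, so $n_k\le N_{j+1}\le k^{1+\epsilon}$. This proves the bound on the indices. It also shows that $\ln\ln(k+2)\gg j$ when $n_k\in S_j$.

Suppose that $\sum|a_k|^2\ln\ln(k+2)<\infty$, and put $f_j:=\sum_{n_k\in S_j}a_k\phi_{n_k}$ for $j>j_0$. Then
\[\sum_jj\,\|f_j\|_{L^2}^2<\infty.\]
The $f_j$ are orthogonal, so $\sum_jf_j$ converges almost everywhere by Theorem \ref{RM}.

Now fix $\lambda>0$, and apply (\ref{local}) to $f_j$ on the set $E:=\{\M f_j>\lambda\}$. Either $|E|\le1/\ln|\Delta_j|$, or else $\lambda|E|\ll(j|E|)^{1/2}\|f_j\|_{L^2}$. In both cases
\[|\{\M f_j>\lambda\}|\ll\frac{j\,\|f_j\|_{L^2}^2}{\lambda^2}+(1+\epsilon/4)^{-j}.\]
The right side is summable in $j$, so the Borel-Cantelli lemma shows that $\M f_j\to0$ almost everywhere. A partial sum of $\sum a_k\phi_{n_k}$ which ends in $S_j$ differs by at most $\M f_j$ from the partial sum ending just before $S_j$. The series therefore converges almost everywhere.
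\end{proof}

\end{document}
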